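\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\JF}{\mathbb{JF}}
\newcommand{\PJ}{P\!J}
\newcommand{\Hu}{\mathcal{H}^1}
\newcommand{\Ld}{\mathcal{L}^2}
\newcommand{\ph}{\widehat{\varphi}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{open}{Open problem}

\title{Classification of entire local minimizers of a free discontinuity problem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
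\maketitle

\begin{abstract}
We determine all entire local minimizers in the plane of the piecewise constant Mumford--Shah functional with a linear forcing term, without any assumption of growth, periodicity or monotonicity. They are the one-dimensional staircases and, up to the symmetries of the problem, an explicit one-parameter family of bi-staircases. Every ordered pair of distinct staircases is connected by exactly one minimizer, up to translations along the steps. This solves, for this functional, the classification problem posed by Gobbino and Picenni.

The proof combines a conservation law, which forces a minimizer to look like a staircase on most long horizontal segments, with a sharp lower bound in which a calibration is corrected by a non-local term. We also show that zero is the only entire local minimizer when the forcing term vanishes, in every dimension and for every exponent in the jump penalization.

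\bigskip
\noindent\textbf{Mathematics Subject Classification 2020:} 49Q20, 49K10, 35B53.
\end{abstract}

\section{Introduction}

Let $u:\R^d\to\R$ be a ``pure jump'' function, that is, a function whose variation is entirely carried by its jump set $S_u$, and let $u^+$ and $u^-$ be its traces on the two sides of $S_u$. Given $\theta\in[0,1)$, $\alpha>0$, $\beta>0$ and $\xi\in\R^d$, we consider the functional
\begin{equation}\label{JF}
\JF_{\theta,\alpha,\beta,\xi}(\Omega,u)=\alpha\int_{S_u\cap\Omega}|u^+-u^-|^\theta\,d\mathcal H^{d-1}
+\beta\int_\Omega\big(u(x)-\langle\xi,x\rangle\big)^2\,dx.
\end{equation}
For $\theta=0$ this is the piecewise constant functional of Mumford and Shah~\cite{MS} with a linear datum. An \emph{entire local minimizer} is a function whose energy cannot be lowered by a modification with compact support.

Gobbino and Picenni~\cite{GP} proved that for $d=1$ and $\xi\ne0$ the entire local minimizers are staircases with a prescribed step, and that these staircases remain minimizers in every dimension. For $d=2$ and $\theta=0$ they discovered a further minimizer, the \emph{bi-staircase}, in which two staircases shifted by half a step meet along a zigzag curve. They asked for the complete list of entire local minimizers \cite[Open problem~3]{GP}, and pointed out that the answer was unknown even for $\xi=0$ \cite[Remark~2.6]{GP}.

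In this paper we give the complete list for $d=2$ and $\theta=0$ (Theorem~\ref{thm:main}). Every entire local minimizer converges to a staircase at each of the two ends of the direction orthogonal to $\xi$. If the two limits coincide, the minimizer is that staircase. Otherwise it is determined by the two limits up to a translation, and it is given by an explicit formula. In particular no minimizer has a bounded level set, a dislocation, or more than one transition layer. We also settle the case $\xi=0$, for all $d$ and $\theta$ (Theorem~\ref{thm:zero}). For $\xi\neq0$, the cases $\theta>0$ and $d\ge3$ are not covered.

\step{Motivation}
Near a point where a smooth datum has gradient $\xi$, a piecewise constant approximation with very small steps sees only the linear part of the datum, and this leads to~\eqref{JF}. In dimension one, blow-ups of minimizers of two regularizations of the Perona--Malik functional converge to entire local minimizers of~\eqref{JF}, with $\theta=1/2$ in~\cite{GP23} and $\theta=0$ in~\cite{P24}. In both papers it is the classification of these objects that identifies the microstructure. The lack of a classification is the obstacle singled out in~\cite{GP} to a similar analysis in the plane.

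\step{Overview of the technique}
Let the forcing term be $x$, so that the steps of the staircases are vertical strips. The difficulty is that staircases are very flexible at large scales. Their phase can be changed over a horizontal distance $\ell$ at a cost of order $1/\ell$ per unit height. Hence one has to exclude configurations with slowly varying phase and with defects at infinitely many scales. We proceed as follows.
\begin{itemize}
\item \emph{Upper bound.} Subtracting a variant of the one-dimensional calibration of~\cite{GP} turns the energy into a nonnegative measure, the excess. The same flexibility allows us to ignore lateral boundary conditions, and gives a bound on the excess of a tall rectangle in terms of its width only.
\item \emph{Conservation law.} Invariance under vertical translations attaches a constant to each region where $u$ is constant. Up to tiny errors, these constants increase from left to right across long interfaces, by an amount comparable to the square of the error in the step height. We show that they are asymptotically equal at infinity. It follows that most long horizontal segments carry an almost exact staircase.
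\item \emph{Sharp lower bound.} We estimate the excess along vertical lines. The expected inequality is false on single lines, where an additional value can lower the cost. However, a bounded region must cross the vertical line where its value equals the forcing term, and near this line it is expensive. A suitable weight makes this compensation exact enough.
\item \emph{Conclusion.} The lower bound provides vertical lines on which the minimizer has a single jump. Between two of them we insert the explicit candidate, and we spread the resulting vertical mismatch at a vanishing cost. This forces equality in the lower bound.
\end{itemize}

\step{Related results}
The calibration method for free discontinuity problems is due to Alberti, Bouchitt\'e and Dal Maso~\cite{ABDM}. The cubic calibration, and the equation for the interfaces, are taken from~\cite{GP}. For the local theory of optimal partitions we refer to~\cite{CT,TC,CLM}. Spreading a translation over a large region is a known device in rigidity results for minimizers, see for instance~\cite{SV}, and our conserved quantity is a component of the classical stress-energy tensor. Other classification theorems for entire minimizers in the plane concern the Mumford--Shah functional without fidelity term (see~\cite{Bonnet} and the recent preprint~\cite{De}) and the lens cluster~\cite{ABV}. In those problems minimizers are modeled on cones at infinity, whereas here the forcing term imposes a periodic pattern on the whole plane.

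\step{Structure of the paper}
Section~\ref{sec:stat} contains the definitions and the statements. In Section~\ref{sec:upper} we introduce the excess and bound it from above. Section~\ref{sec:cons} deals with the conservation law. In Section~\ref{sec:lower} we prove the lower bound and the minimality of the bi-staircases, and in Section~\ref{sec:class} we show that there are no other minimizers. Section~\ref{sec:zero} treats the case $\xi=0$, and Section~\ref{sec:open} lists some open problems.

\section{Notation and statements}\label{sec:stat}

\step{Pure jump functions and minimizers}
As in~\cite{GP}, $\PJ_{\rm loc}(\R^d)$ is the space of functions that belong to $GSBV$ in every bounded open set and have approximate gradient zero almost everywhere (see~\cite{AFP}). A function $u$ in this space is an \emph{entire local minimizer} if, for every bounded open set $\Omega$, its energy in $\Omega$ is finite and does not exceed that of any $v\in\PJ_{\rm loc}(\R^d)$ that equals $u$ outside a compact subset of $\Omega$. Functions that agree almost everywhere are identified.

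Let $d=2$, $\theta=0$ and $\xi\neq0$. After a rotation, we measure lengths in units of $H=(3\alpha/(4\beta|\xi|^2))^{1/3}$ and values in units of $|\xi|H$. Then \eqref{JF} becomes a multiple of
\begin{equation}\label{JF0}
\JF(\Omega,u)=4\,\Hu(S_u\cap\Omega)+3\int_\Omega(u(x,y)-x)^2\,dx\,dy.
\end{equation}
This functional is invariant under vertical translations, under the reflection $y\mapsto-y$, and under the \emph{oblique translations} $u\mapsto u(x-a,y)+a$.

\step{Staircases and bi-staircases}
Let $S(x):=2\lfloor(x+1)/2\rfloor$. The \emph{staircase with phase} $a\in\R/2\Z$ is the function $S(x-a)+a$. We set
\[
\varphi(s):=3s-s^3,\qquad
\vartheta_{a,b}(x):=\arcsin\frac{\varphi(a-x)-\varphi(b-x)}{4}.
\]
It will turn out that $\vartheta_{a,b}$ is the inclination of an interface with the value $a$ below and the value $b$ above.

For $\tau\in[0,1]$, the function $\vartheta_{2,0}+\vartheta_{2,\tau}$ is strictly increasing in $[0.7,1]$. It is less than $2\pi/3$ at $0.7$, because
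\begin{equation}\label{num1}
\varphi(0.7)=1.757,\qquad\varphi(1.3)=1.703,\qquad 1.757+1.703<\sqrt{12}.
\end{equation}
It is at least $2\pi/3$ at $1$, with equality only for $\tau=1$. Hence there is a unique $p_\tau\in(0.7,1]$ such that
\[
\vartheta_{2,0}(p_\tau)+\vartheta_{2,\tau}(p_\tau)=2\pi/3 .
\]

\begin{defn}[Bi-staircases]\label{defn:U}
Let $\tau\in(0,1]$ and $p'_\tau:=2+\tau-p_\tau$. Let $f_\tau:\R\to\R$ be the Lipschitz function with $f_\tau(0)=0$ whose derivative is $2$-periodic and satisfies
\[
f_\tau'=\tan\vartheta_{\tau,0}\quad\text{in }(\tau-p_\tau,p_\tau),\qquad
f_\tau'=\tan\vartheta_{\tau,2}\quad\text{in }(p_\tau,p'_\tau).
\]
Consider the two \emph{wedges}
\begin{align*}
\mathcal W^+&:=\Big\{p_\tau<x<1,\ \ f_\tau(x)<y<f_\tau(p_\tau)+\int_{p_\tau}^x\tan\vartheta_{2,0}\Big\},\\
\mathcal W^-&:=\Big\{1+\tau<x<p'_\tau,\ \ f_\tau(p'_\tau)-\int_x^{p'_\tau}\tan\vartheta_{\tau+2,\tau}<y<f_\tau(x)\Big\},
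\end{align*}
and their translates $\mathcal W_k^\pm:=\mathcal W^\pm+k\,(2,f_\tau(2))$, $k\in\Z$. The \emph{bi-staircase} $U_\tau$ equals $2k+2$ in $\mathcal W_k^+$ and $2k+\tau$ in $\mathcal W_k^-$. Outside the wedges it equals $S(x)$ if $y>f_\tau(x)$, and $S(x-\tau)+\tau$ if $y<f_\tau(x)$.
\end{defn}

For $\tau=1$ the wedges are empty, and $U_1$ is the bi-staircase of~\cite{GP}. For $\tau<1$ the interfaces between consecutive steps are curved. They approach the vertical lines of the staircases exponentially fast, because $\tan\vartheta_{2,0}(x)=(\sqrt3\,(1-x))^{-1}+O(1)$ as $x\to1^-$.

\step{Main results}

\begin{thm}[Classification in the plane]\label{thm:main}
The entire local minimizers of~\eqref{JF0} are exactly the staircases and the functions
\[
(x,y)\mapsto U_\tau\big(x-a,\pm(y-t)\big)+a,\qquad \tau\in(0,1],\quad a,t\in\R.
\]
More precisely, every entire local minimizer converges to a staircase as $y\to+\infty$ and to a staircase as $y\to-\infty$. If the two limits coincide, the minimizer is that staircase. Every ordered pair of distinct staircases is the pair of limits of exactly one entire local minimizer, up to vertical translations.
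\end{thm}

\begin{thm}[Trivial forcing term]\label{thm:zero}
Let $d\ge1$, $\theta\in[0,1)$, $\alpha>0$, $\beta>0$ and $\xi=0$. Then $u\equiv0$ is the only entire local minimizer of~\eqref{JF}.
\end{thm}

\begin{rmk}[The slope is selected]
The transition layer of $U_\tau$ has average slope $f_\tau(2)/2$, so the slope is determined by the two phases. It vanishes for $\tau=1$, and by Fatou's lemma it tends to $-\infty$ as $\tau\to0^+$.
\end{rmk}

From now until the end of Section~\ref{sec:class}, $u$ is an entire local minimizer of~\eqref{JF0}. The letter $C$ denotes constants that are absolute unless a dependence is indicated. A \emph{row} is a horizontal line, and we identify it with its ordinate.

\section{The excess and its upper bound}\label{sec:upper}

\step{Step 1 -- Local structure}
We use the following result \cite[Theorem~5.2]{CLM}. Suppose that a finite partition of a planar open set minimizes length under compactly supported changes, up to an error bounded by a constant times the area of the change. Then its boundary is a locally finite union of $C^{1,1}$ curves, which meet in threes at angles of $120^\circ$.

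\begin{prop}[Local structure]\label{prop:struct}
Up to a negligible set, $S_u$ is a locally finite network of smooth curves, the \emph{edges}, meeting in threes at $120^\circ$. The function $u$ is constant in each connected component of the complement, which we call a \emph{cell}, and it takes different values on the two sides of an edge. The value of a bounded cell is the mean of $x$ over it. Finally, there is an absolute constant $M\geq2$ such that $|u-x|\le M$.
\end{prop}

\begin{proof}
The first part is essentially known (see~\cite{TC}), and we include a short proof. For almost every $r$, the function $u$ takes finitely many values on $\partial B_r$. By truncation it is bounded in $B_r$, and its level sets $E_i\subseteq B_r$ form a Caccioppoli partition \cite[Theorem~4.23]{AFP}. We list first the level sets of the boundary values, and then the others by decreasing area. For the latter, $|E_i|^{1/2}$ is at most the perimeter in $B_r$. So it is summable, and hence it is $o(1/i)$.

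For $n$ large, give to $\bigcup_{i>n}E_i$ the value of the set among $E_1,\dots,E_n$ with which it shares the longest boundary. The length decreases by at least $\frac1{2n}\sum_{i>n}|E_i|^{1/2}$, while the fidelity term increases by at most $o(1/n)\sum_{i>n}|E_i|^{1/2}$. Hence the partition is finite, and the quoted theorem applies. By the first variation, the edges are smooth, with curvature of modulus $\frac34|(u^+-x)^2-(u^--x)^2|$. Varying the value of a bounded cell gives the claim about the mean.

To prove the bound, suppose after a translation that the origin lies in a cell contained in $E:=\{|u|>M\}$, with $M$ large. Let $V(r):=|E\cap B_r|$. Setting $u=0$ in $E\cap B_r$ gives $2M^2V(r)\le4V'(r)$ for almost every $r\le1$, and so $V(1/2)\le\pi e^{-M^2/4}$. Setting $u=0$ in $B_r$ gives $\Hu(S_u\cap B_r)\le Cr$ for $r\le1$. We can therefore choose $r\in(M^{-3},2M^{-3})$ so that $\partial B_r$ meets $S_u$ in at most $N$ points, with $N$ absolute, and
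\[
\Hu(E\cap\partial B_r)\le CM^3e^{-M^2/4}.
\]
The cell of the origin is not contained in $B_1$, because its value is not the mean of $x$. Thus $E$ meets every circle $\partial B_s$ with $s<r$. Since $V(r)$ is much smaller than $r^2$, the set $\partial E$ meets at least half of these circles, and $\Hu(\partial E\cap B_r)\ge r/2$.

Let $z_1,\dots,z_n$, with $1\le n\le N$, be the values of $u$ on $\partial B_r\setminus E$. In $B_r\setminus E$ we replace all other values by $z_1$. Then we fill $E\cap B_r$ with the value $z_i$ that shares the longest boundary with it. Minimality gives
\[
2r/N\le CM^3e^{-M^2/4}+CM^2r^2,
\]
which is false for large $M$.
\end{proof}

In particular the curvature of the edges is at most $C$, and a cell with value $z$ lies in the strip $|x-z|\le M$. The \emph{height} of a cell is the length of its projection on the $y$-axis. We write $I^*$ for the $(2M+2)$-neighborhood of an interval $I$.

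\step{Step 2 -- The excess}
Let $\ph(s):=\varphi(s)$ for $|s|\le\sqrt3$ and $\ph(s):=0$ otherwise. This Lipschitz function has range $[-2,2]$, and attains $\pm2$ only at $\pm1$. Let
\[
e(s):=\ph'(s)-\varphi'(s)=3(s^2-1)\,\mathbf 1_{\{|s|>\sqrt3\}}.
\]
Let $v$ be a locally bounded pure jump function with locally finite energy. We denote by $\nu=(\nu_1,\nu_2)$ the unit normal to $S_v$ that points towards $v^+$, and we set $[\ph]:=\ph(v^+-x)-\ph(v^--x)$. The \emph{excess} of $v$ is the nonnegative measure
\begin{equation}\label{mu}
\mu_v:=(4-[\ph]\nu_1)\,\Hu\llcorner S_v+e(v-x)\,\Ld.
\end{equation}
By the chain rule,
\begin{equation}\label{null}
4\,\Hu\llcorner S_v+3(v-x)^2\Ld=\mu_v+D_x\big(3x+\ph(v-x)\big).
\end{equation}
Therefore minimizing $\JF$ under compactly supported changes is the same as minimizing the excess. Staircases have zero excess, so they are minimizers. Replacing $u$ by a staircase in a rectangle $Q$ gives
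\begin{equation}\label{crude}
\mu_u(Q)\le 8\,\Hu(\partial Q).
\end{equation}

We shall use the identity
\begin{equation}\label{pyth}
(4-[\ph]\nu_1)^2=(4\nu_1-[\ph])^2+(16-[\ph]^2)\,\nu_2^2 .
\end{equation}
Moreover, if $|v-x|\le M$ and $\nu$ is chosen with $\nu_1\ge0$, then
\begin{equation}\label{coerc}
\nu_2^2+(v^+-x-1)^2+(v^--x+1)^2\le C(4-[\ph]\nu_1),
\end{equation}
because $4-[\ph]\nu_1=4(1-\nu_1)+\nu_1(4-[\ph])$.

The excess per unit height of a function of $x$ only is called its one-dimensional excess. Let $W_v(I,y)$ be that of $v(\cdot,y)$ in $I$. By the coarea formula,
\begin{equation}\label{rows}
\int_YW_v(I,y)\,dy\le\mu_v(I\times Y).
\end{equation}
A jump from $z$ to $z+j$ located at $x=z+j/2$, with $0<j\le3$, has one-dimensional excess
\[
\delta(j):=4-3j+j^3/4=(j-2)^2(j+4)/4 .
\]

\step{Step 3 -- Lateral boundary conditions are cheap}
Let $Y$ be an interval of length $L$, and let $\ell$ be large. For $v$ with $|v-x|\le M$, let $N_v(x)$ be the number of jumps of $v(x,\cdot)$ in $Y$, and set
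\[
\Theta_v(x):=\ell\,(1+N_v(x))+\frac L\ell+\int_Y(|v(x,y)-x|-1)_+^2\,dy.
\]

\begin{lemma}[Bridges]\label{lem:bridge}
\begin{enumerate}
\item[(1)] Let $v_1$ and $v_2$ be as above. For almost every $x_1$ we can fill $(x_1,x_1+\ell)\times Y$ with a piecewise constant function so that, with $v_1$ on its left and $v_2$ on its right, the excess of the closed rectangle is at most $C(\Theta_{v_1}(x_1)+\Theta_{v_2}(x_1+\ell))$.
\item[(2)] If $I$ has length $r\le L$, if $\ell=r^{1/4}$, and if $\mu_v(I^*\times Y)\le KL$, then the mean of $\Theta_v$ over $I$ is at most $C_KLr^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Split $Y$ into intervals where the two traces have constant values $z$ and $z'$. The horizontal segments bounding these layers cost at most $4\ell$ each. In one layer, let $s:=z-x_1$ and $s':=z'-x_1-\ell$. If $s<-1$, we jump at once to the value $x_1+1$, at the one-dimensional cost $2+\ph(s)\le C(s+1)^2$. We do the symmetric thing if $s'>1$. So we can assume that $s\ge-1$ and $s'\le1$.

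We go from $z$ to $z'$ with $n:=\lfloor(z'-z)/2\rfloor$ equal jumps, each located at the mean of its two values. Their size $j$ lies in $[2,2+C/\ell]$, so they are all in $[x_1,x_1+\ell]$, and they cost $n\delta(j)\le C/\ell$. The term $e$ contributes only if $s>\sqrt3$ or $s'<-\sqrt3$, and then by at most $C(|s|-1)^2$ or $C(|s'|-1)^2$.

(2) By \eqref{null}, the length of $S_v$ in $I\times Y$ is at most $C_KrL$. By \eqref{coerc} and the Cauchy--Schwarz inequality,
\[
\int_IN_v\,dx=\int_{S_v\cap(I\times Y)}|\nu_2|\,d\Hu\le C_KL\sqrt r.
\]
On a row, a step $(x',x'')$ with value $z$ has length at most $2M$, and on it $(|z-x|-1)_+\le\max\{|z-x'-1|,|z-x''+1|\}$. By \eqref{coerc} in dimension one and \eqref{rows}, the last term of $\Theta_v$ has integral at most $C_KL$ over $I$. The conclusion follows.
\end{proof}

\begin{lemma}[Free sides]\label{lem:free}
Let $R$ be large, let $I$ be an interval of length at most $2R$, and let $I'$ be its $R^{0.9}$-neighborhood. Let $Y$ be a closed interval with $R\le|Y|\le R^{1.1}$. Let $v$ be defined in $I'\times\R$, with $|v-x|\le M$, with $v=u$ for $y\notin Y$, and with $\mu_v(I'\times Y)\le KR$. Then
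\[
\mu_u(I\times Y)\le\mu_v(I'\times Y)+C_KR^{0.9}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:bridge} to $u$ and $v$ with $r=R^{0.9}/2$, recalling~\eqref{crude}. In each component of $I'\setminus I$ we find a bridge between $u$ and $v$ of cost at most $C_K|Y|r^{-1/4}\le C_KR^{0.875}$. Compare $u$ with the function that equals $v$ between the two bridges and $u$ beyond them.
\end{proof}

\begin{prop}[Upper bound]\label{prop:upper}
Every rectangle $Q$ of width $R$ and height at most $R^{1.05}$ satisfies $\mu_u(Q)\le(4+o(1))R$ as $R\to+\infty$, uniformly in its position.
\end{prop}

\begin{proof}
Let $Q$ be centered on the row $0$, and let $I$ be its base. Lemma~\ref{lem:free}, applied to $I'$ with $v$ equal to a staircase for $y\in Y$, gives $\mu_u(I'\times\{|y|\le R^{1.1}/2\})\le CR$. By \eqref{rows} there is $L\in(R^{1.05},R^{1.1}/2)$ such that $u(\cdot,\pm L)$ are the traces of $u$ on these rows and
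\[
L\,\big(W_u(I',L)+W_u(I',-L)\big)\le CR/\log R.
\]
Now apply Lemma~\ref{lem:free} with $Y=[-L,L]$ and $v(x,y):=u(x,\pm L)$ for $0<\pm y<L$. The excess of $v$ is at most $4|I'|+CR/\log R$.
\end{proof}

\section{The conservation law}\label{sec:cons}

The aim of this section is Corollary~\ref{cor:phase}, which says that $u$ is an almost exact staircase on most long horizontal segments.

\step{Step 1 -- The potential}
Let $\eta$ be smooth with $|\nabla\eta|\le1/2$. Set $\Psi(x,y):=(x,y+\eta(x,y))$ and $u_\eta:=u\circ\Psi^{-1}$. The map $\Psi$ sends the unit tangent $(-\nu_2,\nu_1)$ to $(-\nu_2,\nu_1+\sigma)$, where $\sigma:=\nu_1\partial_y\eta-\nu_2\partial_x\eta$. So the density of the excess on $S_u$ becomes
\[
4\sqrt{\nu_2^2+(\nu_1+\sigma)^2}-[\ph](\nu_1+\sigma)\le(4-[\ph]\nu_1)+(4\nu_1-[\ph])\,\sigma+C\nu_2^2\sigma^2 .
\]
The term $e(u-x)$ is multiplied by $1+\partial_y\eta$. In terms of the vector measure
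\[
\Gamma:=(4\nu_1-[\ph])\,\nu\,\Hu\llcorner S_u+\big(e(u-x),0\big)\,\Ld,
\]
we obtain from \eqref{coerc}, for every Borel set $G$ of finite excess,
\begin{equation}\label{inner}
\mu_{u_\eta}(\Psi(G))\le\mu_u(G)+\int_G(\partial_y\eta\,d\Gamma_1-\partial_x\eta\,d\Gamma_2)+C\int_G|\nabla\eta|^2\,d\mu_u .
\end{equation}
By minimality $\Gamma$ is curl free. Hence $\Gamma=D\psi$ for some $\psi\in BV_{\rm loc}(\R^2)$, and $|D\psi|\le\mu_u$ by~\eqref{pyth}. In a cell $A$ with value $z$ we have
\[
\psi=c(A)+(\varphi-\ph)(z-x)
\]
for some constant $c(A)$. We regard $c$ as a piecewise constant function. Its jump across an edge is
\begin{equation}\label{jumpc}
[c]=4\nu_1-\varphi(u^+-x)+\varphi(u^--x).
\end{equation}
Thus $|Dc|\le C\mu_u$ by \eqref{coerc}, and $|c-\psi|\le Ce(u-x)$.

\begin{lemma}[The potential is flat at infinity]\label{lem:flat}
Let $h_n\to+\infty$ and $K>0$. Let $A_n$ and $A'_n$ be cells whose values lie in $[-Kh_n,Kh_n]$. Assume that each of them meets all the rows in some interval of length $h_n$ contained in $[-Kh_n,Kh_n]$. Then $c(A_n)-c(A'_n)\to0$.
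\end{lemma}

\begin{proof}
Let $c_n(x,y):=c(h_nx,h_ny)-\lambda_n$, where $\lambda_n$ makes the mean on the unit square vanish. By Proposition~\ref{prop:upper}, for all bounded intervals $I$ and $Y$,
\begin{equation}\label{Dcn}
\limsup_{n\to+\infty}|Dc_n|(I\times Y)\le C|I|.
\end{equation}
Along a subsequence $c_n\to c_\infty$ in $L^1_{\rm loc}$, and the corresponding rescalings of $\psi$ have the same limit.

We claim that $\partial_yc_\infty=0$. Let $\zeta\in C_c^\infty((-\rho,\rho)^2)$, let $t$ be small, and set $\eta:=th_n\zeta(\cdot/h_n)$ and $Y:=(-\rho h_n,\rho h_n)$. For $x_0\in Y$, compare $u$ with the function that equals $u_\eta$ for $x<x_0$, a bridge in $(x_0,x_0+\ell)\times Y$, and $u$ elsewhere. Here $\ell:=|Y|^{1/4}$. The trace of $u_\eta$ at $x_0$ is a reparametrization of that of $u$, so $\Theta_{u_\eta}(x_0)\le2\Theta_u(x_0)$. Integrating by parts in~\eqref{inner}, we find for almost every $x_0$
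\[
0\le t\int_Y\psi(x_0,y)\,(\partial_y\zeta)\Big(\frac{x_0}{h_n},\frac y{h_n}\Big)\,dy+C_\zeta t^2h_n+C\big(\Theta_u(x_0)+\Theta_u(x_0+\ell)\big).
\]
We average in $x_0$, divide by $h_n$, and use Lemma~\ref{lem:bridge}(2) and~\eqref{crude}. In the limit,
\[
0\le\frac t{2\rho}\int c_\infty\,\partial_y\zeta+C_\zeta t^2
\]
for all small $t$ of either sign, which proves the claim. Since the bound \eqref{Dcn} does not depend on $Y$, the function $c_\infty$ is constant, and hence zero.

Finally, consider the rescaled cell $A_n/h_n$. Along a further subsequence, it meets every row of a rectangle $I\times Y_n$, where $|Y_n|=1$ and $I$ is a fixed interval as short as we like. So $c(A_n)-\lambda_n$ differs from the mean of $c_n$ on this rectangle by at most $|Dc_n|(I\times Y_n)\le C|I|+o(1)$. Therefore $c(A_n)-\lambda_n\to0$, and the same holds for $A'_n$.
\end{proof}

\step{Step 2 -- Quiet rows}

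\begin{lemma}[Small excess]\label{lem:quiet}
There is an absolute constant $\ep_0>0$ with the following property. Let $T$ be large, and assume that $\mu_u(I^*\times(y_0-T-1,y_0+T+1))<\ep_0$. Then every point of $S_u$ in $I\times(y_0-T,y_0+T)$ lies on an arc of an edge that is a graph $x=\chi(y)$ over the whole interval $(y_0-T,y_0+T)$. If $z$ and $z+j$ are the values on its left and on its right, and $[c]$ is taken from left to right, then
\[
(j-2)^2\le C/T,\qquad|\chi(y)-z-j/2|\le Ce^{|y-y_0|-T},\qquad|[c]-\delta(j)|\le Ce^{-T}.
\]
\end{lemma}

\begin{proof}
Let $P\in S_u$ be either a triple junction or a point where $|\nu_2|\ge1/2$. Then some arc leaves $P$ at an angle of at most $60^\circ$ with the horizontal. We follow this arc, and at each junction we turn by $60^\circ$ towards the horizontal, so that the angle right after a junction is again at most $60^\circ$. Since the curvature is bounded, the angle stays below $75^\circ$ for a length bounded from below. By \eqref{coerc}, $\mu_u(B_1(P))$ is at least an absolute constant, which we call $\ep_0$.

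Every edge lies in a vertical strip of width $2M$. Hence an edge through the given point contains no such $P$ as long as $|y-y_0|<T$, and it is a graph with $|\chi'|\le1$. Integrating \eqref{coerc} along it gives the first estimate.

The function $s:=\chi-z-j/2$ satisfies $|s|\le M$ and the Euler--Lagrange equation
\[
s''=\tfrac32\,j\,(1+s'^2)^{3/2}\,s,
\]
in which the coefficient of $s$ lies between $1$ and $C$. By the maximum principle, $|s(y)|\le M\cosh(y-y_0)/\cosh T$. This is the second estimate, and together with the equation it gives $|s'(y_0)|\le Ce^{-T}$. Finally, \eqref{jumpc} reads $[c]=\delta(j)+3js^2-4(1-\nu_1)$, and we evaluate it at $y_0$.
\end{proof}

For large $R$ we set $T:=R^{0.01}$. We say that a row $y_0$ is \emph{$R$-quiet about $x_0$} if
\[
\mu_u\big((x_0-2R,x_0+2R)\times(y_0-2T,y_0+2T)\big)<\ep_0.
\]
By Proposition~\ref{prop:upper} and Fubini's theorem, the rows in an interval of length $R^{1.02}/3$ that fail this condition have measure at most $CRT$. Hence \emph{every interval of length $R^{1.02}/3$ contains an $R$-quiet row about any given $x_0$}.

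\step{Step 3 -- There are no thin layers}
Let us set
\[
w(s,s'):=\sqrt{16-(\ph(s)-\ph(s'))^2},\qquad\omega(s):=\sqrt{16-(2+|\ph(s)|)^2},
\]
so that $\omega(s)\le w(s,s')\le4$. By \eqref{pyth} and the coarea formula,
\begin{equation}\label{slice}
\mu_v(I\times Y)\ge\int_I\ \sum_{y\in Y:\,(x,y)\in S_v}w(v^+-x,v^--x)\,dx.
\end{equation}
When both sides are finite, equality holds if and only if $e(v-x)=0$ almost everywhere and $[\ph]=4\nu_1$ at $\Hu$-almost every point of $S_v$.

For $s\in[0,1]$ we have
\[
\omega(s)=(1-s)\sqrt{3(2+s)^2-(2+s)s^3}\ \ge\ \sqrt3\,(1-s)\Big(2+s-\frac{s^3}5\Big),
\]
as one checks by squaring. Consequently
\begin{equation}\label{num2}
\int_0^1\omega\ge\sqrt3\Big(\frac76-\frac1{100}\Big)>2.003,\qquad
\int_0^{1/2}\omega\ge\sqrt3\Big(\frac56-\frac3{1600}\Big)>1.44.
\end{equation}

\begin{lemma}[No thin layers]\label{lem:thin}
Let $R$ be large, let $y_0$ be $R$-quiet about $x_0$, and let $I\subseteq(x_0-R,x_0+R)$ be an interval of length $R/2$. Then some cell that meets $I\times\{y_0\}$ reaches one of the rows $y_0\pm R^{1.04}$.
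\end{lemma}

\begin{proof}
Otherwise, for almost every $x\in I$, the vertical line through $(x,y_0)$ leaves the cell of this point both upwards and downwards within distance $R^{1.04}$. By Lemma~\ref{lem:quiet}, on each step of the row $u-x$ decreases from $1+o(1)$ to $-1+o(1)$. By \eqref{slice} and~\eqref{num2}, the excess of $I\times\{|y-y_0|\le R^{1.04}\}$ is at least
\[
2\int_I\omega(u(x,y_0)-x)\,dx\ge(4.006-o(1))\,|I|.
\]
This contradicts Proposition~\ref{prop:upper}.
\end{proof}

\step{Step 4 -- The potential is constant on tall cells}

\begin{prop}[Tall cells]\label{prop:tall}
For every $n$ there is $C_n$ such that, for large $h$, any two cells $A$ and $A'$ of height at least $h$ satisfy $|c(A)-c(A')|\le C_nh^{-n}$. In particular, $c$ takes the same value on all unbounded cells.
\end{prop}

\begin{proof}
Let $Y_0$ be an interval of $h$ rows met by $A_0:=A$, that is, an interval of length $h$ in its projection. Let $R^{1.02}=h$, and choose in $Y_0$ a row that is $R$-quiet about the value of $A_0$. We apply Lemma~\ref{lem:thin} to a segment of this row that starts in $A_0$ and extends to the right. We obtain a cell $A_1$ whose projection contains an interval $Y_1$ of length $2h$ with an endpoint in $Y_0$. Going from $A_0$ to $A_1$ along the row we cross at most $R$ edges. Since $\delta(j)\ge0$, Lemma~\ref{lem:quiet} gives
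\[
c(A_1)\ge c(A_0)-Ch\exp(-h^{1/102}).
\]
We iterate this construction with $h_k:=2^kh$, and obtain cells $A_k$. Starting from $A'$ and moving to the left, we obtain cells $A'_k$ that satisfy the opposite inequalities. The values of these cells, and the endpoints of the corresponding intervals, are $O(h_k)$. By Lemma~\ref{lem:flat}, $c(A_k)-c(A'_k)\to0$, and therefore
\[
c(A)-c(A')\le C\sum_{k\ge0}h_k\exp(-h_k^{1/102}).
\]
Exchanging $A$ and $A'$ completes the proof.
\end{proof}

\begin{cor}[Phase of a quiet row]\label{cor:phase}
Let $R$ be large, and let $y_0$ be $R$-quiet about $x_0$. Then there is a number $a$, the \emph{phase} of the row, such that in the strip $|x-x_0|<R$ the following holds.
\begin{itemize}
\item The consecutive values of $u(\cdot,y_0)$ are within $R^{-30}$ of consecutive terms of $a+2\Z$.
\item For $|y-y_0|\le T/2$, the jump set is within $R^{-30}$ of the lines $x\in a+1+2\Z$.
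\end{itemize}
\end{cor}

\begin{proof}
The cells on this part of the row have height at least $2T$. By Lemma~\ref{lem:quiet} and Proposition~\ref{prop:tall}, each jump satisfies $(j-2)^2\le\delta(j)\le C_nT^{-n}$ for every $n$. There are $O(R)$ jumps, and we add up the errors. The second claim follows from the estimate on $\chi$ in Lemma~\ref{lem:quiet}.
\end{proof}

\section{The sharp lower bound}\label{sec:lower}

\step{Step 1 -- Chains}
A \emph{chain} from $q$ to $p$ is a sequence $q=s_0,s_1,\dots,s_n=p$ of real numbers with $n\ge1$. Its \emph{cost} is $\Sigma:=\sum_{i=1}^nw(s_{i-1},s_i)$. For $|q|\le p<1$ we consider the \emph{direct chain} $(q,p)$ and the \emph{detour} $(q,p-2,p)$, and we call $\mm(p,q)$ the smaller of their costs. Note that $\mm\le4$. We extend these definitions to all $p,q\in(-1,1)$ by reversing the chains and by changing all the signs.

An intermediate term $s_i$ is \emph{principal} if $s_i\in\{p,q\}+2\Z$ and $|s_i|>1$. It is \emph{harmless} if it is principal or $|s_i|\notin(0.66,1.3)$.

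\begin{lemma}[Cost of chains]\label{lem:chain}
Let $|q|\le p<1$.
\begin{enumerate}
\item[(1)] Every chain from $q$ to $p$ satisfies $\Sigma\ge\mm(p,q)-4/3$.
\item[(2)] If all its intermediate terms are harmless, then $\Sigma\ge\mm(p,q)$.
\item[(3)] If they are all principal and $\Sigma=\mm(p,q)$, the chain is the direct one or the detour.
\item[(4)] If $q<0$, the detour costs strictly more than the direct chain. If $q=p-\tau$ with $\tau\in[0,1]$, it costs strictly more for $p<p_\tau$, and strictly less for $p>p_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1)--(3) we can assume $n\ge2$. Let $\gamma:=\ph(2-p)\in[0,\ph(p)]$, and for $\lambda\in[0,2]$ set
\[
\Lambda(\lambda):=\sqrt{16-(\ph(p)+\lambda)^2}+\sqrt{16-(|\ph(q)|+\lambda)^2}.
\]
If $|\ph(s_i)|\le\lambda$ for all intermediate terms, then the first and last jumps give $\Sigma\ge\Lambda(\lambda)$. Moreover $\Lambda(\gamma)\ge\mm(p,q)$. Indeed, for $q\ge0$ the number $\Lambda(\gamma)$ is the cost of the detour. For $q<0$ its first term is positive, and its second term is at least $w(p,q)$.

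(1) We always have $\Sigma\ge\Lambda(2)=\omega(p)+\omega(q)$. If $p\le2/3$, this is at least $2\omega(2/3)>8/3$, which is enough. If $t:=1-p<1/3$, then
\[
2-\gamma=t^2(3+t)\le\tfrac54\,t^2(3-t)=\tfrac54\,(2-\ph(p))\le\tfrac54\,(2-|\ph(q)|).
\]
So for $X=\ph(p)$ and for $X=|\ph(q)|$ we have
\[
16-(X+\gamma)^2=(4-X-\gamma)(4+X+\gamma)\le\tfrac94\,(2-X)(6+X).
\]
This means that $\Lambda(\gamma)\le\frac32\Lambda(2)$. Hence $\Sigma\ge\frac23\mm\ge\mm-4/3$.

(2) A principal term has $|s_i|\ge2-p$, and hence $|\ph(s_i)|\le\gamma$. Any other harmless term has $|\ph(s_i)|\le1.703$, because $\varphi(0.66)<\varphi(1.3)=1.703$. If $p\ge0.7$, then $\gamma\ge1.703$, and $\Sigma\ge\Lambda(\gamma)\ge\mm$. If $p<0.7$, then $\Sigma\ge\Lambda(1.703)>4$ by~\eqref{num1}.

(3) By the above, equality requires $p\ge0.7$, $q\ge0$ and $\Sigma=\Lambda(\gamma)$. All the jumps of the chain have positive cost, so $n=2$. Moreover $\ph(s_1)=-\gamma$, which gives $s_1=p-2$.

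(4) Define $\vartheta',\vartheta''\in(-\pi/2,\pi/2)$ by $4\sin\vartheta'=\ph(p)+\gamma$ and $4\sin\vartheta''=\ph(q)+\gamma$. The square of the cost of the detour minus that of the direct chain is
\[
16(\cos\vartheta'+\cos\vartheta'')^2-16+16(\sin\vartheta'-\sin\vartheta'')^2=16\big(1+2\cos(\vartheta'+\vartheta'')\big).
\]
So we have to compare $\vartheta'+\vartheta''$ with $2\pi/3$. If $q<0$, then $\vartheta''<\pi/6$. If $p\le0.7$, both angles are less than $\pi/3$ by~\eqref{num1}. If $p\ge0.7$ and $q=p-\tau$, their sum is $\vartheta_{2,0}(p)+\vartheta_{2,\tau}(p)$.
\end{proof}

\step{Step 2 -- The correcting weight}
An arbitrary chain can cost less than $\mm(p,q)$. We compensate for this with the weight
\[
b(s):=\begin{cases}2\omega(s)-4-\kappa&\text{if }|s|\le1/2,\\-4/3&\text{if }0.66<|s|<1.3,\\0&\text{otherwise,}\end{cases}
\qquad\text{where }\kappa:=\frac1{100}.
\]
Since $\omega>2.07$ in $[-0.52,0.52]$, the weight is positive in $[-1/2,1/2]$. By~\eqref{num2},
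\[
\int_0^{1/2}b>0.875>\frac43\cdot0.64,
\]
and therefore
\begin{equation}\label{weight}
\int_0^tb(s)\,ds>0\qquad\forall t>0.
\end{equation}

A \emph{labeled partition} of a vertical strip is a Caccioppoli partition, locally, with a real label attached to each piece. Different pieces may have the same label. Its energy and its excess $\mu$ are defined as before, with the union of all the interfaces in place of the jump set. Then \eqref{null} and \eqref{slice} remain true. For slicing properties we refer to \cite[Section~3.11]{AFP}.

\begin{defn}[Transitions]
A \emph{transition} from the phase $a_-$ to the phase $a_+$ is a labeled partition with the following properties.
\begin{itemize}
\item There are \emph{principal} pieces $A_k^\pm$ with labels $a_\pm+2k$. We allow $A_j^-=A_k^+$ when the labels agree. All other pieces are called \emph{extra}.
\item For almost every $x$, the vertical line at $x$ runs through a finite sequence of pieces. From bottom to top, it starts with the $A_j^-$ and ends with the $A_k^+$ whose labels are nearest to $x$.
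\end{itemize}
\end{defn}

Subtracting $x$ from the labels along the line, we obtain a sequence from some $q(x)\in(-1,1)$ to some $p(x)\in(-1,1)$. Let $\Sigma(x)$ be its cost, which is zero if only one piece is met. We set $m(x):=0$ if the first and the last piece coincide, and $m(x):=\mm(p(x),q(x))$ otherwise.

For an extra piece $E$, let $z_E$ be its label, and let $\pi(E)$ be the set of those $x$ whose line meets $E$ in positive measure. We define
\[
g(x):=\Sigma(x)-m(x)-\sum_{E\,:\,x\in\pi(E)}b(z_E-x).
\]

\begin{prop}[Lower bound]\label{prop:lower}
Every transition has the following properties.
\begin{enumerate}
\item[(1)] We have $g\ge0$ almost everywhere. Moreover $g(x)\ge\kappa$ if $|p(x)|,|q(x)|\le0.52$ and the line at $x$ crosses at least two interfaces.
\item[(2)] Let $I\subseteq I'$ be bounded intervals. Assume that, whenever $\pi(E)$ meets $I$, it is (up to a null set) an interval contained in $I'$ whose closure contains $z_E$. Then
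\[
\mu(I'\times\R)\ge\int_I(m+g)\,dx.
\]
\item[(3)] If in addition $I'=I$ and $\mu(I\times\R)\le\int_Im$, then there are no extra pieces over $I$, the relation $[\ph]=4\nu_1$ holds almost everywhere on the interfaces over $I$, and $\Sigma=m$ almost everywhere in $I$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We delete from the sequence, one at a time, all the terms $s$ with $|s|\le1/2$ that come from extra pieces. Each deletion lowers the cost by at least $2\omega(s)-4=b(s)+\kappa$. In particular,
\begin{equation}\label{bplus}
\Sigma(x)\ge\sum_{E\,:\,x\in\pi(E)}b_+(z_E-x).
\end{equation}
If the first and the last piece coincide, this proves that $g\ge0$. Otherwise, we keep only the part of the remaining sequence from the last occurrence of the first piece to the next occurrence of the last piece. Its intermediate terms are either principal, or come from extra pieces with $b\le0$. By Lemma~\ref{lem:chain}, its cost is at least $m$ if they are all harmless. If they are not, its cost is at least $m-4/3$, and some extra piece has $b=-4/3$. In both cases $g\ge0$.

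The same argument gives $g\ge\kappa$ if at least one term was deleted. If none was deleted, then all the weights are nonpositive. Under the assumptions of the second claim we then have $\Sigma\ge\omega(p)+\omega(q)>4+\kappa\ge m+\kappa$.

(2) and (3). We can assume that the excess is finite. We use \eqref{slice}, the definition of $g$ in $I$, and \eqref{bplus} in $I'\setminus I$. We obtain
\[
\mu(I'\times\R)\ge\int_{I'}\Sigma\,dx\ge\int_I(m+g)\,dx+\sum_{E\,:\,\pi(E)\cap I\neq\emptyset}\ \int_{\pi(E)}b(z_E-x)\,dx.
\]
Each term of the last sum is strictly positive by~\eqref{weight}. By~\eqref{bplus}, this also justifies the exchange of the sum and the integral. Statement~(2) follows, and statement~(3) is the case of equality.
\end{proof}

\step{Step 3 -- Minimality of the bi-staircases}
The level sets of $U_\tau$ form a transition from $\tau$ to $0$ without extra pieces. In one period, the values met by the vertical line at $x$, from bottom to top, are as follows.
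\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
x\in&(\tau-p_\tau,\,p_\tau)&(p_\tau,\,1)&(1,\,1+\tau)&(1+\tau,\,p'_\tau)\\\hline
\text{values}&\tau,\ 0&\tau,\ 2,\ 0&\tau,\ 2&\tau+2,\ \tau,\ 2
\end{array}
\end{equation}
In the third interval $p(x)$ and $q(x)$ have opposite signs. In the others they differ by $\tau$, and the larger of their moduli exceeds $p_\tau$ exactly in the second and in the fourth interval. By Lemma~\ref{lem:chain}(3) and~(4), the sequences in \eqref{table} have cost $m(x)$, and they are the only sequences of principal pieces with this cost.

The definition of $\vartheta_{a,b}$ says precisely that $[\ph]=4\nu_1$ on the interfaces of $U_\tau$. Since $|U_\tau-x|<1.3$, equality holds in \eqref{slice}, and
\begin{equation}\label{Uexact}
\mu_{U_\tau}(I\times\R)=\int_Im\,dx\qquad\text{for every bounded interval }I.
\end{equation}

\begin{prop}\label{prop:min}
For every $\tau\in(0,1]$, the function $U_\tau$ is an entire local minimizer.
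\end{prop}

\begin{proof}
Let $v$ have locally finite energy and agree with $U_\tau$ outside a disk. By truncation we can assume that $v$ is bounded in the disk, so that its level sets form a Caccioppoli partition. We take as principal pieces the level sets of the values in $2\Z$ and in $\tau+2\Z$.

We split all the other level sets into their indecomposable components. This creates no new interfaces, because the perimeter of a set is the sum of the perimeters of its components \cite[Theorem~1]{ACMM}. For each such component $E$, the set $\pi(E)$ is an interval up to a null set, since otherwise a vertical line would split $E$ without adding perimeter. We label $E$ with the mean of $x$ over $E$, which does not increase the fidelity term.

We obtain a transition to which Proposition~\ref{prop:lower}(2) applies, with $I=I'$ any interval that contains the projection of the disk. The conclusion follows from \eqref{Uexact} and~\eqref{null}.
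\end{proof}

\section{There are no other minimizers (proof of Theorem~\ref{thm:main})}\label{sec:class}

\step{Step 1 -- Two rows with almost the same phase}

\begin{lemma}\label{lem:two}
Let $R$ be large. Let $y_-<y_+$ be two $R$-quiet rows about $x_0$, with $R\le y_+-y_-\le R^{1.04}$, whose phases differ by at most $R^{-20}$ modulo~$2$.
\begin{enumerate}
\item[(1)] If, for $|x-x_0|<R$, the values of $u$ on both rows belong to the same progression $a+2\Z$, then
\[
\mu_u\big((x_0-R/4,x_0+R/4)\times[y_-,y_+]\big)\le CR^{-10}.
\]
\item[(2)] If a cell with value $x_0$ and height at most $R^2$ meets one of the rows, then it meets both.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y:=[y_-,y_+]$. After an oblique translation, $|x_0|\le1$, and the cell $A_k^\pm$ that contains $(2k,y_\pm)$ has value $z_k^\pm=2k+O(R^{-20})$. We work in the strip $|x|<3R/4$. We call $|x-2k|<1$ the $k$-th column, and we say that it is \emph{cut} if $A_k^+\neq A_k^-$. For $\mathcal K\subseteq\Z$, let $m_{\mathcal K}(x):=\mm(2k-x,2k-x)$ in the columns with $k\in\mathcal K$, and $m_{\mathcal K}(x):=0$ in the others. Let $\mathcal K_0$ be the set of cut columns.

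\emph{Lower bound.} Consider the partition into cells between the two rows. We round the labels of $A_k^\pm$ to $2k$. We attach to $A_k^+$ the part of the $k$-th column above $y_+$, and to $A_k^-$ the part below $y_-$. This gives a transition from $0$ to $0$ with $m=m_{\mathcal K_0}$.

The rectangle between the rows has area and jump length $O(R^3)$, and by Corollary~\ref{cor:phase} the new interfaces on the rows have total length $O(R^{-19})$. So the excess of this transition over an interval $I$ is at most $\mu_u(I\times Y)+CR^{-10}$. Its extra pieces are bounded cells of $u$, whose value is the mean of $x$. Proposition~\ref{prop:lower}(2) gives
\begin{equation}\label{two-low}
\mu_u(I'\times Y)\ge\int_I(m_{\mathcal K_0}+g)\,dx-CR^{-10}
\end{equation}
for every interval $I\subseteq(-R/2,R/2)$, with $I'=I^*$. If the lines through the endpoints of $I$ meet no extra piece, we can take $I'=I$.

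\emph{Competitors.} Let $\mathcal K$ contain every $k$ with $z_k^+\neq z_k^-$. Choose heights $t_k\in[y_-+T/2,y_+-T/2]$ with $|t_{k+1}-t_k|>T$. In the $k$-th column, let $v:=z_k^-$ below $t_k$ and $v:=z_k^+$ above $t_k$. If $k\in\mathcal K$, we modify $v$ in the two wedges
\[
p_0<\pm(x-2k)<1,\qquad|y-t_k|<\min\Big\{\frac T2,\ \int_{p_0}^{|x-2k|}\tan\vartheta_{2,0}\Big\},
\]
where we give it the value that column $k\pm1$ has at height $t_k$. For $y\notin Y$ we set $v:=u$.

Let us round the labels of $v$ in $Y$ to even integers, keeping all interfaces. Then $[\ph]=4\nu_1$ on all of them, except for the flat ends of the wedges, whose length is $O(e^{-T/2})$. Away from these ends, each vertical line has cost $m_{\mathcal K}$, by Lemma~\ref{lem:chain}(4) with $\tau=0$. The errors due to rounding and to the two rows are estimated as before. Hence, for every interval $I$,
\begin{equation}\label{two-up}
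\mu_v(I\times Y)\le\int_Im_{\mathcal K}\,dx+CR^{-10}.
\end{equation}

\emph{Choice of the sides.} Lemma~\ref{lem:free}, with $\mathcal K=\mathcal K_0$, and \eqref{two-low} show that $\int_{-R/2}^{R/2}g=o(R)$. By Proposition~\ref{prop:lower}(1), there are $x_1\in(-R/2,-R/3)$ and $x_2\in(R/3,R/2)$, each within $1/2$ of an even integer, such that $\{x_i\}\times Y$ crosses at most one edge. By Corollary~\ref{cor:phase}, such a crossing is at distance more than $T/2$ from both rows.

Since $|Y|\ge R$, we can choose the heights $t_k$ so that $v$ and $u$ have the same traces on these two segments. We compare $u$ with the function that equals $v$ in $(x_1,x_2)\times Y$ and $u$ elsewhere. For every admissible $\mathcal K$ we obtain
\begin{equation}\label{two-fin}
\mu_u\big((x_1,x_2)\times Y\big)\le\int_{x_1}^{x_2}m_{\mathcal K}\,dx+CR^{-10}.
\end{equation}

\emph{Conclusion.} In case (1) we can take $\mathcal K=\emptyset$, and we are done.

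In case (2), suppose that the given cell is, say, $A_0^-$, and that column $0$ is cut. We change the value of this whole cell to $z_0^+$. The cell has area and perimeter $O(R^2)$, so the excess outside $(x_1,x_2)\times Y$ increases by at most $CR^{-10}$. After this change the set $\mathcal K=\mathcal K_0\setminus\{0\}$ is admissible, and \eqref{two-fin} holds for it. This contradicts \eqref{two-low} with $I'=I=(x_1,x_2)$, because $\int_{-1}^1\mm(s,s)\,ds$ is a positive absolute constant.
\end{proof}

\step{Step 2 -- Bounded cells have uniformly bounded height}
Suppose that a bounded cell $A$, with value $x_0$, has a large height $h=R^{1.02}$. We choose three $R$-quiet rows $y_1<y_2<y_3$ about $x_0$. The row $y_2$ lies in the middle third of the projection of $A$. The rows $y_1$ and $y_3$ lie outside this projection, within distance $h/3$ of it.

The cell $A$ meets $y_2$, but neither $y_1$ nor $y_3$. By Lemma~\ref{lem:two}(2), the phase of $y_2$ differs by more than $R^{-20}$ from both the phase of $y_1$ and that of $y_3$. By Corollary~\ref{cor:phase}, no cell that meets $(x_0-R/4,x_0+R/4)\times\{y_2\}$ can then reach $y_1$ or $y_3$. This contradicts Lemma~\ref{lem:thin}.

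\step{Step 3 -- The limit staircases}
Let $R$ run through the large powers of $2$. We choose rows $y_R^\pm$ that are $R$-quiet about $0$, with $\pm y_R^\pm\in[R^{1.02},\frac32R^{1.02}]$. The cells that meet these rows for $|x|<R$ have height at least $2T$. By Step~2 they are unbounded.

Two distinct cells that are unbounded from above both meet $y_R^+$ for all large $R$. By Corollary~\ref{cor:phase}, their values differ by a nonzero even integer. The same holds for cells that are unbounded from below. In particular, a vertical strip of finite width meets only finitely many unbounded cells. So for large $R$ all the cells that meet $y_R^+$ in this strip are unbounded from above, and similarly for $y_R^-$.

It follows that there are numbers $a_+$ and $a_-$ such that the cells unbounded from above are exactly one cell $A_k^+$ for each value $a_++2k$, and those unbounded from below are exactly one cell $A_k^-$ for each value $a_-+2k$. The values of $u$ on $(-R,R)\times\{y_R^+\}$ belong to $\{a_+,a_-\}+2\Z$, and they are within $2R^{-30}$ of $a_++2\Z$. For large $R$ they therefore belong to $a_++2\Z$. The symmetric statement holds for $y_R^-$.

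We apply Lemma~\ref{lem:two}(1) to the rows $y_R^+$ and $y_{2R}^+$, and to the rows $y_{2R}^-$ and $y_R^-$. Summing over the dyadic scales, we obtain
\begin{equation}\label{tail}
\mu_u\big((-R/4,R/4)\times(\R\setminus[y_R^-,y_R^+])\big)\le CR^{-10}.
\end{equation}
This has two consequences.
\begin{itemize}
\item By Proposition~\ref{prop:upper}, $\mu_u((-R,R)\times\R)\le CR$ for large $R$.
\item By Lemma~\ref{lem:quiet}, in every vertical strip of finite width and for large $\pm y$, the jump set consists of the edges between consecutive cells $A_k^\pm$. These edges converge exponentially to the lines $x\in a_\pm+1+2\Z$.
\end{itemize}
Thus $u$ converges to the staircases with phases $a_\pm$ as $y\to\pm\infty$. Its cells form a transition from $a_-$ to $a_+$, whose extra pieces are the bounded cells.

If $a_+=a_-$ modulo $2$, we apply Lemma~\ref{lem:two}(1) to $y_R^-$ and $y_R^+$, and we find $\mu_u=0$. By \eqref{coerc} all the edges are vertical, with traces $x\pm1$. Hence $u$ is a staircase.

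\step{Step 4 -- Equality in the lower bound}
In the remaining case, after an oblique translation and possibly a reflection, we have $a_+=0$ and $a_-=\tau\in(0,1]$. Then $u$ and $U_\tau$ have the same function $m$.

For $|x|<R$, the junctions of $U_\tau$ lie in $|y|\le C_\tau R$. So on the rows $y_R^\pm$ the traces of $u$ and $U_\tau$ differ on a set of length $o(1)$. We apply Lemma~\ref{lem:free} with $v=U_\tau$ between these rows. Together with \eqref{Uexact} and \eqref{tail}, it gives
\[
\mu_u((-R/4,R/4)\times\R)\le\int_{-R/4}^{R/4}m\,dx+o(R).
\]
By Proposition~\ref{prop:lower}(2), $\int_{-R/5}^{R/5}g=o(R)$. The condition $|p(x)|,|q(x)|\le0.52$ holds whenever $x$ is within $0.02$ of $\tau/2+2\Z$. By Proposition~\ref{prop:lower}(1), this set contains points $x_1<0<x_2$, both arbitrarily far from the origin, whose vertical lines cross exactly one edge. On these lines $U_\tau$ also has exactly one jump, between the same values.

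We fix such $x_1$ and $x_2$, and we translate $U_\tau$ vertically so that its trace on $x=x_1$ is that of $u$. On $x=x_2$ its trace is that of $u$ translated by some $Z\in\R$. For large $\rho$ we set $\eta(x):=Z\,(1-(x-x_2)/\rho)$, and we define
\[
v:=\begin{cases}\text{the translate of }U_\tau&\text{if }x_1<x<x_2,\\u_\eta&\text{if }x_2<x<x_2+\rho,\\u&\text{otherwise.}\end{cases}
\]
No jumps are created on the three vertical lines where the definition changes.

We apply \eqref{inner} in $G:=(x_2,x_2+\rho)\times\R$. The linear term is
\[
\frac Z\rho\int_{x_2}^{x_2+\rho}\big(\psi(x,+\infty)-\psi(x,-\infty)\big)\,dx.
\]
It vanishes. Indeed, near both ends of almost every vertical line we have $|u-x|<1$, so that $\psi=c$ there, and $c$ has the same value on all unbounded cells by Proposition~\ref{prop:tall}. The quadratic term is at most $CZ^2\rho^{-2}\mu_u(G)\le CZ^2/\rho$.

The traces of $v$ and $u$ on the rows $y=\pm n$ differ on sets whose length tends to zero as $n\to+\infty$. We compare $u$ with the function that equals $v$ for $|y|<n$ and $u$ elsewhere. We let first $n\to+\infty$ and then $\rho\to+\infty$. By \eqref{Uexact} we obtain
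\[
\mu_u((x_1,x_2)\times\R)\le\int_{x_1}^{x_2}m\,dx.
\]
No bounded cell meets the lines $x=x_i$, so Proposition~\ref{prop:lower}(3) applies. Since $x_1$ and $x_2$ can be taken arbitrarily far, we conclude that
\begin{itemize}
\item $u$ has no bounded cells;
\item $[\ph]=4\nu_1$ on all the edges;
\item almost every vertical line meets the sequence of values given by~\eqref{table}.
\end{itemize}

\step{Step 5 -- Identification}
The relation $[\ph]=4\nu_1$ determines the slope of each edge in terms of $x$ and of the values below and above it. It allows a vertical tangent only where the two values are $x-1$ and $x+1$.

Each sequence in \eqref{table} passes exactly once from $\tau+2\Z$ to $2\Z$. Hence $\{u\in2\Z\}$ is the epigraph of a function $f$. Its boundary has no vertical tangent, so $f$ is continuous and piecewise smooth, with $f'=f'_\tau$. After a vertical translation, $f=f_\tau$.

For $x\in(p_\tau,1)$ there is a second interface, between the values $2$ and $0$. It is the graph of a function $f_1\geq f$ with $f_1'=\tan\vartheta_{2,0}$. We have $f_1(p_\tau^+)=f(p_\tau)$, since otherwise the values $0$ and $2$ would be separated by a vertical segment on the line $x=p_\tau\neq1$. So the region between the two graphs is $\mathcal W^+$. The same argument identifies all the wedges $\mathcal W_k^\pm$, and therefore $u=U_\tau$.

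Together with Proposition~\ref{prop:min} and the minimality of the staircases, this proves Theorem~\ref{thm:main}.\qed

\section{The trivial forcing term (proof of Theorem~\ref{thm:zero})}\label{sec:zero}

Zero is clearly a minimizer. Let $u$ be any entire local minimizer of~\eqref{JF} with $\xi=0$. Here constants may depend on $d,\theta,\alpha,\beta$. For $t\ge0$, we replace $u$ by $\min\{u,t\}$ in a ball $B_r$. This does not increase the jumps inside the ball, and so for almost every $r$
\begin{equation}\label{trunc}
\beta\int_{B_r\cap\{u>t\}}(u^2-t^2)\,dx\le\alpha\int_{\partial B_r\cap\{u>t\}}(u-t)^\theta\,d\mathcal H^{d-1}.
\end{equation}

\step{Step 1 -- A uniform local bound}
Let $V(r):=\int_{B_r}u_+^2$. From \eqref{trunc} with $t=0$, and from $s^\theta\le1+s$, we obtain $V\le C_0(1+\sqrt{V'})$ in $(1,2)$. If $V(1)\ge2C_0$, then $V'\ge V^2/(4C_0^2)$ in $(1,2)$, which forces $V(1)\le4C_0^2$. The center of the ball is arbitrary, and hence $\int_{B_R}u_+\le CR^d$ for every $R\ge1$.

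\step{Step 2 -- Iteration on the level}
For $t>0$ let $V(R,t):=\int_{B_R}(u-t)_+$. Where $u>t$, we have
\[
u^2-t^2\ge2t(u-t)\qquad\text{and}\qquad(u-t)^\theta\le(t/2)^{\theta-1}(u-t/2).
\]
Averaging \eqref{trunc} over $r\in(R,2R)$ gives $V(R,t)\le C_tR^{-1}V(2R,t/2)$. After $d+1$ iterations, Step~1 yields $V(R,t)\le C_t/R$ for all $R\geq1$. Since $V(R,t)$ is nondecreasing in $R$, it vanishes identically. Thus $u\le0$, and the same argument applies to $-u$.\qed

\section{Open problems}\label{sec:open}

\begin{open}[Positive exponents]
Prove the analogue of Theorem~\ref{thm:main} for $\theta\in(0,1)$.
\end{open}

The assumption $\theta=0$ enters in two essential ways. It gives the triple junction structure, and with it a definite cost for every defect in Lemma~\ref{lem:quiet}. It also makes the cost of a chain simple enough to be treated by hand in Lemma~\ref{lem:chain}. For $\theta>0$ small jumps are cheap, and both points require new arguments.

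\begin{open}[Higher dimension]
Describe the entire local minimizers for $\theta=0$, $\xi\neq0$ and $d\geq3$.
\end{open}

By \cite[Proposition~4.1]{GP}, all the functions in Theorem~\ref{thm:main} extend to minimizers in every dimension. We do not expect this list to be complete, since three staircases could meet around a line parallel to $\xi$.

\end{document}
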